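\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}

\title{A short proof that $f_3(n,5,3)=e^{O(\sqrt{\log\log n})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi proved that the triples of an $n$-element set can be colored with
$e^{O(\sqrt{\log\log n})}$ colors so that every five vertices span at least
three colors. We give a self-contained proof in which a single short argument
handles all five-vertex sets. It needs no theorem on graph colorings and no
analysis of the order patterns that arise in stepping up.
\end{abstract}

\section{Introduction}

A \emph{$(p,q)$-coloring} of the $k$-subsets of an $n$-element set is a
coloring in which every $p$ vertices span at least $q$ colors. Let $f_k(n,p,q)$
be the least number of colors in such a coloring. This function was introduced
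by Erd\H os and Shelah and was studied for graphs by Erd\H os and
Gy\'arf\'as~\cite{EG}. Conlon, Fox, Lee and Sudakov~\cite{CFLS} asked whether
$f_3(n,p,p-2)=(\log n)^{o(1)}$. Mubayi~\cite{M16} settled the first open case,
$p=5$, by showing that $f_3(n,5,3)=e^{O(\sqrt{\log\log n})}$. We prove his
theorem in the following explicit form.

\begin{theorem}
Let $t$ be a positive integer and let $n\le 2^{2^{t^2}}$. The triples of an
$n$-element set can be colored with at most $8^t$ colors so that every five
vertices span at least three colors.
\end{theorem}

Taking $t=\lceil\sqrt{\log_2\log_2 n}\,\rceil$ gives, for every $n\ge5$,
\[
f_3(n,5,3)\le 8\cdot 2^{3\sqrt{\log_2\log_2 n}}=e^{O(\sqrt{\log\log n})}.
\]

\paragraph{Previous work.}
To my knowledge, the bound in~\cite{M16} is still the best known, and the
proof there is the only one in the literature. Hu, Lin, Lu and
Wang~\cite{HLLW} extended the result to $f_k(n,k+2,3)$ for $k\ge4$, and they
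quote Mubayi's result for $k=3$ as their starting point.

Mubayi's proof has three parts. It imports his earlier theorem~\cite{M98} that
a certain graph coloring with $e^{O(\sqrt{\log n})}$ colors is a
$(3,2)$-coloring and a $(4,3)$-coloring. It then proves three further
properties of that coloring. Finally, it applies the Erd\H os--Hajnal
stepping-up construction and checks five-vertex sets according to the relative
order of their four ``first difference'' positions. This takes eight subcases,
together with their mirror images.

\paragraph{What is new.}
Our coloring is a close relative of Mubayi's, and its ingredients are known.
The map $\delta$ below is the stepping-up map of Erd\H os and Hajnal
(see~\cite{GRS}). The function $\sigma$ is the variant of Mubayi's graph
coloring~\cite{M98} given in~\cite[Section~2]{CFLS}, except that it records an
\emph{ordered} pair of letters.

The new part is the verification. If five vertices span only two colors, then
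their four first-difference positions, viewed as words, must alternate between
two letters in some coordinate. That coordinate immediately exhibits a third
color. This observation replaces all three parts of the earlier proof, and it
does not depend on the relative order of the four positions. No result from the
literature is assumed.

\section{The proof}

It suffices to treat $n=2^{2^{t^2}}$, since the coloring can be restricted to
any subset.

\paragraph{The vertices.}
Let $W$ be the set of words $u=(u_1,\dots,u_t)$ over an alphabet of $2^t$
letters, so $|W|=2^{t^2}$. List $W$ in any order. The vertices are the $n$
binary strings whose positions are indexed by $W$, ordered lexicographically.
For vertices $x<y$, let $\delta(x,y)\in W$ be the first position at which they
differ; there $x$ has a $0$ and $y$ has a $1$. For $x<y<z$,
\begin{equation}\label{eq:delta}
\delta(x,y)\ne\delta(y,z)
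\qquad\text{and}\qquad
\delta(x,z)\in\{\delta(x,y),\,\delta(y,z)\}.
\end{equation}
Indeed, $y$ has a $1$ at $\delta(x,y)$ and a $0$ at $\delta(y,z)$, so these
positions are distinct, and $x$ and $z$ first differ at the earlier of them.

\paragraph{The coloring.}
For distinct words $u,v\in W$, let $D(u,v)=\{j:u_j\ne v_j\}$ and
\[
\sigma(u,v)=\bigl(D(u,v),\,u_i,\,v_i\bigr),\qquad\text{where } i=\min D(u,v).
\]
Give the triple $x<y<z$ the color
\[
\sigma\bigl(\delta(x,y),\,\delta(y,z)\bigr).
\]
This is well defined by~\eqref{eq:delta}, and it uses at most
$2^t\cdot2^t\cdot2^t=8^t$ colors. By the definition of $\sigma$,
\begin{equation}\label{eq:sigma}
\sigma(u,v)=\sigma(u',v')
\quad\Longrightarrow\quad
u_i=u'_i\ne v_i=v'_i\ \text{ for some } i.
\end{equation}
In particular, $\sigma(u,v)$ never equals $\sigma(v,w)$.

\paragraph{Five vertices span three colors.}
Let $x_1<x_2<x_3<x_4<x_5$, and put
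\[
a=\delta(x_1,x_2),\qquad b=\delta(x_2,x_3),\qquad
c=\delta(x_3,x_4),\qquad d=\delta(x_4,x_5).
\]
The triples $x_1x_2x_3$, $x_2x_3x_4$, $x_3x_4x_5$ have colors $\sigma(a,b)$,
$\sigma(b,c)$, $\sigma(c,d)$. The middle color differs from the other two, so
we are done unless $\sigma(a,b)=\sigma(c,d)$. In that event,
\eqref{eq:sigma} gives a coordinate $i$ with
\[
a_i=c_i\ne b_i=d_i .
\]
Thus $i$ lies in both $D(a,b)$ and $D(b,c)$, but in neither $D(a,c)$ nor
$D(b,d)$. By~\eqref{eq:delta}, $\delta(x_2,x_4)$ is $c$ or $b$, so either
$x_1x_2x_4$ has color $\sigma(a,c)$ or $x_2x_4x_5$ has color $\sigma(b,d)$.
The set $D$ recorded by this color omits $i$, so the color differs from both
$\sigma(a,b)$ and $\sigma(b,c)$. It is therefore a third color. \qed

\section{Remarks}

\begin{enumerate}
\item The proof shows slightly more than the theorem states. Three colors
always appear on five prescribed triples out of the ten, namely those with
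indices $123$, $234$, $345$, $245$, $124$. These are the edges of the $5$-cycle
$12,23,34,45,24$ in the shift graph, in which the pair $xy$ is joined to the
pair $yz$ whenever $x<y<z$.

\item The graph bound $f_2(n,4,3)=e^{O(\sqrt{\log n})}$ of~\cite{M98}, on which
the earlier proof builds, is here a by-product. Color each pair $u<v$ of $W$ by
$\sigma(u,v)$. For words $a<b<c<d$, the argument above shows that either
$ab,bc,cd$ or $ab,bc,ac$ receive three distinct colors.
\end{enumerate}

\end{document}
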